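\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\d{{\rm d}}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\la{\lambda}
\def\La{\Lambda}
\def\s{\sigma}
\def\one{\mathbf 1}
\def\bx{\boldsymbol x}
\def\by{\boldsymbol y}
\def\bz{\boldsymbol z}
\def\bu{\boldsymbol u}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\KR{d_{\rm KR}}
\def\TV{d_{\rm TV}}
\def\Po{{\rm Po}}

\begin{document}

\title[Sharp Poisson approximation in weighted RCMs]{Sharp rates in the Poisson approximation of fixed-degree nodes in weighted random connection models}
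\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the degree-$k$ nodes of a high-density weighted random connection model with preferential-attachment kernel approach a Poisson point process. Hirsch, Jahnel, Jhawar and Juh\'asz proved convergence, without a rate, under three conditions on the left tail of the weights. We remove these conditions and prove upper and lower bounds on the Kantorovich--Rubinstein distance. Under mild non-degeneracy conditions, it has exactly the order of the variance of the number of degree-$k$ nodes minus its mean. When hubs do not dominate the error, we also find the leading constant. For polynomial and stretched exponential left tails, the rates are explicit and undergo a phase transition in the right tail.
\end{abstract}

\maketitle

\section{Introduction}

Nodes with few neighbors are the weak points of a spatial network. If the connection range is tuned so that a window contains one such node on average, it is customary to treat them as a Poisson point process. This paper asks how large the resulting error is and what causes it.

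Penrose~\cite{penrose} proved Poisson limits for the number of degree-$k$ nodes in random connection models (RCMs) whose nodes have comparable expected degrees. Iyer and Jhawar~\cite{ij} treated a scale-free RCM with Pareto weights, and upper bounds on the error for random geometric graphs can be found in~\cite{py}. The closest work is that of Hirsch, Jahnel, Jhawar and Juh\'asz~\cite{hjjj}, who allow arbitrarily small weights. Their main theorem says that the degree-$k$ nodes converge to a Poisson process in the Kantorovich--Rubinstein distance. It requires regular variation of the profile function and of the right tail of the weights, as well as three conditions on their small quantiles. It gives no rate, and its authors note that a rate extracted from their proof would be far from optimal. We know of no earlier lower bound for this model.

The error turns out to have two sources. First, nearby nodes tend to have low degree together, because they draw their neighbors from the same region. This effect depends on the left tail of the weights. Second, a hub, that is, a node of very large weight, raises all degrees in a large region at once. This effect depends on the right tail. For non-spatial graphs, the correlations caused by hubs are also discussed in~\cite{aahm}.

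Our contributions are the following.
\begin{enumerate}
\item We prove the Poisson approximation for every profile function and every left tail reaching down to zero. What remains is a logarithmic condition on the right tail. For stretched exponential left tails, this condition is also necessary.
\item We prove matching upper and lower bounds on the error. For polynomial left tails, for instance, the error at intensity $s$ has order $1/s$ under a second-moment condition and is larger otherwise.
\item If hubs do not dominate, we give a first-order expansion of the distance with explicit constants.
\end{enumerate}

We start from the coupling of~\cite{penrose}, which resamples the neighborhood of one node, and from the Palm form of Stein's method~\cite{bb,dst,bsy}. Deriving lower bounds from a truncated test function in the Stein operator is an idea of Barbour and Hall~\cite{bh}. Bounds in terms of variance minus mean are classical for positively related indicators~\cite{bhj}, as are exact constants for independent ones~\cite{dp}. Our indicators are of neither kind. The main work is to control their negative correlations, and to bound the contribution of triples of nodes by that of pairs for an arbitrary left tail.

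Section~\ref{sec:mod} contains the model and the results, Section~\ref{sec:exa} the examples, and Section~\ref{sec:proofs} the proofs.

\section{The weighted random connection model and main results}\label{sec:mod}

Fix $d\ge1$, $a\ge0$ and an integer $k\ge0$. The nodes form a Poisson process of intensity $s$ on $\R^d$ and carry independent weights $W_x>0$, distributed as a random variable $W$ with distribution function $F$. Given these, nodes $x$ and $y$ are joined independently with probability
\[
\vp\Big(\frac{\nu_d|x-y|^d}{v_s\,\kappa(W_x,W_y)}\Big),\qquad \kappa(w,w'):=(w\wedge w')(w\vee w')^a,
\]
where $\nu_d$ is the volume of the unit ball. Write $\mu_r:=\E[W^r]$. Throughout, we assume that $\vp\colon[0,\infty)\to[0,1]$ is measurable with $\int\vp=1$, that $\mu_a<\infty$, and that $F(w)>0$ for all $w>0$. The moment condition makes the degrees finite, and the last condition is the regime of~\cite{hjjj}.

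Let $h(w):=\E[\kappa(w,W)]$ and $\pi_j(\la):=e^{-\la}\la^j/j!$, with $\pi_{-1}:=0$. A node of weight $w$ has a Poisson degree with mean $\s_sh(w)$, where $\s_s:=sv_s$. As in~\cite{hjjj}, we let $\s_s$ be the largest solution of
\begin{equation}\tag{\bf SCG}\label{scg}
sL(\s)=1,\qquad L(\s):=\E[\pi_k(\s h(W))].
\end{equation}
The function $L$ is positive and continuous on $(0,\infty)$ and vanishes at infinity. Hence, $\s_s$ exists for large $s$, tends to infinity, and $sL(\s)\le1$ for $\s\ge\s_s$. Put $\La:=\s_sh(W)$.

Let $\xi_s$ be the point process of degree-$k$ nodes in $[0,1]^d$, and let $\zeta$ be a Poisson process on this cube. Both have intensity one. Let $D_s$ be the number of points of $\xi_s$, and let $g_s$ be its pair correlation function, i.e., the density of its second factorial moment measure. With integrals over the unit cube,
\[
V_s:={\rm Var}(D_s)-1=\iint(g_s-1),\qquad \|g_s-1\|_1:=\iint|g_s-1|.
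\]
Following~\cite{bsy,hjjj}, we set $\KR(\xi_s,\zeta):=\sup_{H\in{\rm LIP}}|\E H(\xi_s)-\E H(\zeta)|$. Here LIP consists of the measurable functions that are 1-Lipschitz for the total variation metric $\max\{|\omega\setminus\omega'|,|\omega'\setminus\omega|\}$ on finite configurations. Indicators belong to LIP, so $\TV(D_s,\Po(1))\le\TV(\xi_s,\zeta)\le\KR(\xi_s,\zeta)$.

We measure the effect of hubs by
\[
B_s:=\psi(s),\qquad\text{where }\ \psi(t):=\E\big[Y\min\{1,Y/t\}\big]\ \text{ and }\ Y:=(1\vee W)^a.
\]
The function $\psi$ decreases to zero and $t\psi(t)$ is nondecreasing. In particular, $B_s\ge1/s$, and $B_s\asymp1/s$ if and only if $\mu_{2a}<\infty$. Here $\asymp$ means that the ratio is bounded away from zero and infinity for large $s$.

We measure the effect of clusters of $n$ nodes by
\[
\Theta_n:=s\,\E\big[e^{-\tau_n\La/n};\La\ge1\big]^n,\qquad\tau_n:=\int\big(1-(1-\vp)^n\big).
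\]
Thus $\tau_2=2-\theta$ with $\theta:=\int\vp^2$, and $\theta<1$ unless $\vp$ is a.e.\ an indicator function. Since $\tau_n/n$ is nonincreasing in $n$, so is $(\Theta_n/s)^{1/\tau_n}$ by Jensen's inequality. Moreover, $\Theta_1\le k!$ by~\eqref{scg}. Therefore $\Theta_2\le Cs^{\theta-1}$ and $\Theta_3\le Cs^{\tau_2-\tau_3}\Theta_2$. If $\theta<1$, then $\tau_3>\tau_2$, and so, for some $\e>0$ and all large $s$,
\begin{equation}\label{gap}
\Theta_2\le s^{-\e}\quad\text{and}\quad\Theta_3\le s^{-\e}\Theta_2.
\end{equation}

Our condition on the right tail is
\begin{equation}\tag{\bf RT}\label{rt}
\E[W^a;W^a>t]=o(1/\log t)\qquad\text{as }t\uparrow\infty.
\end{equation}
It holds if $\E[W^a\log(1+W^a)]<\infty$. It implies $\psi(t)=o(1/\log t)$, because $\psi(t)\le\E[Y]/\sqrt t+\E[Y;Y>\sqrt t]$.

\begin{theorem}[Poisson approximation]\label{thm:conv}
Assume~\eqref{rt}. Then $\lim_{s\uparrow\infty}\KR(\xi_s,\zeta)=0$. Moreover,
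\begin{equation}\label{upper}
\KR(\xi_s,\zeta)\le C\log (s)\,\psi(s/\log s)+s^{o(1)}\Theta_2,
\end{equation}
and the last term is at most $s^{-(1-\theta)+o(1)}$.
\end{theorem}

The hypotheses of~\cite{hjjj} give $\theta<1$ and $\E[Y^{1+\e}]<\infty$ for some $\e>0$. So Theorem~\ref{thm:conv} contains the main theorem of that paper, and it gives a polynomial rate without the Assumptions A.1--A.3 made there. It covers, for example, $F(w)=\exp(-e^{1/w})$ near zero, for which A.3 fails.

To state the lower bounds, define the law of $\La^*_\s$ by
\[
\E f(\La^*_\s):=\E\big[f(\s h(W))\,\pi_k(\s h(W))\big]/L(\s).
\]
This is the degree that the weight of a typical degree-$k$ node would predict. The condition
\begin{equation}\tag{\bf LT}\label{lt}
\liminf_{\s\uparrow\infty}\E[\La^*_\s]>k
\end{equation}
says that~\eqref{scg} is non-degenerate, since $\E[\La^*_\s]-k=-\s L'(\s)/L(\s)$. It holds for both families of left tails considered in~\cite{hjjj}.

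\begin{theorem}[Exact order]\label{thm:order}
Assume~\eqref{rt} and $\theta<1$. If $a=k=0$, assume also that $\vp<1$ a.e. Then
\[
\TV(D_s,\Po(1))+B_s\ \asymp\ \KR(\xi_s,\zeta)+B_s\ \asymp\ |V_s|+B_s\ =\ s^{o(1)}(\Theta_2+B_s).
\]
If, in addition, $a>0$ and~\eqref{lt} holds, then $V_s\ge cB_s$ for some $c>0$ and all large $s$, and
\[
\TV(D_s,\Po(1))\ \asymp\ \KR(\xi_s,\zeta)\ \asymp\ {\rm Var}(D_s)-1.
\]
\end{theorem}

\begin{theorem}[Exact constant]\label{thm:const}
Make the assumptions of the first part of Theorem~\ref{thm:order}. Suppose that {\rm(i)} $\mu_{2a}<\infty$, or that {\rm(ii)} $B_s\le s^{-\e}\Theta_2$ for some $\e>0$ and all large $s$. Then
\[
\KR(\xi_s,\zeta)=\frac14\|g_s-1\|_1+\Big(\frac14+\frac1{2e}\Big)|V_s|+o\big(|V_s|+1/s\big).
\]
In case {\rm(ii)}, and in case {\rm(i)} if $k=0$, $a>0$ and~\eqref{lt} holds, this becomes
\[
\KR(\xi_s,\zeta)\sim\frac{1+e^{-1}}2\,\big({\rm Var}(D_s)-1\big).
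\]
Both formulas also hold for $\TV(\xi_s,\zeta)$.
\end{theorem}

The assumption $\theta<1$ is used only through~\eqref{gap}. Hence, Theorems~\ref{thm:order} and~\ref{thm:const} extend to indicator profiles whenever~\eqref{gap} holds, as it does in both examples below. For isolated nodes, condition~\eqref{lt} is necessary for the lower bound of order $B_s$.

\begin{prop}\label{pr:lt}
If $k=0$ and~\eqref{lt} fails, then $\liminf_{s\uparrow\infty}\KR(\xi_s,\zeta)/B_s=0$.
\end{prop}

If $a=0$ or~\eqref{lt} fails, we determine the order of the distance only up to the additive term $B_s$. If hubs dominate, we determine the order but not the constant.

\section{Examples}\label{sec:exa}

We now specialize to the two types of left tails studied in~\cite{hjjj}. In this section, $\vp$ is arbitrary. The function $h$ is positive and nondecreasing, and $h(w)\sim\mu_aw$ as $w\downarrow0$ by dominated convergence. Put $F_h(t):=\P(h(W)\le t)$. The proofs of the two corollaries are completed in Section~\ref{ss:rest}.

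\subsection{Polynomial left tails}

Let $F$ be regularly varying at zero with index $\rho>0$.

\begin{lemma}\label{lem:pol}
Condition~\eqref{lt} holds, $s\E[e^{-t\La}]\asymp1$ for each $t>0$, and $\Theta_n\asymp s^{1-n}$. In particular,~\eqref{gap} holds.
\end{lemma}
\begin{proof}
The function $F_h$ is regularly varying with index $\rho$ as well. Karamata's theorem~\cite[Section 1.7]{bgt} gives $\E[e^{-t\s h(W)}]/F_h(1/\s)\to\Gamma(1+\rho)t^{-\rho}$ as $\s\uparrow\infty$. Convergence of Laplace transforms entails that of their derivatives, so $L(\s)\asymp F_h(1/\s)$ and $\E[\La^*_\s]\to\Gamma(\rho+k+1)/\Gamma(\rho+k)=k+\rho$. It follows that $F_h(1/\s_s)\asymp1/s$ and $\P(1\le\La\le2)\asymp1/s$, which gives the remaining claims.
\end{proof}

Here, the order of the error depends on none of $\rho$, $\vp$, $d$ and $k$.

\begin{cor}\label{cor:pol}
Whether or not~\eqref{rt} holds, $\KR(\xi_s,\zeta)\le CB_s$. If $a>0$, then $\KR(\xi_s,\zeta)\asymp V_s\asymp B_s$. In particular, if $1-F(w)\asymp w^{-\beta}$ at infinity with $\beta>a>0$, then
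\[
\KR(\xi_s,\zeta)\asymp
\begin{cases}
s^{1-\beta/a}&\text{if }\beta<2a,\\
s^{-1}\log s&\text{if }\beta=2a,\\
s^{-1}&\text{if }\beta>2a.
\end{cases}
\]
\end{cor}

\subsection{Stretched exponential left tails}

Let $-\log F(w)\sim c_Fw^{-\rho}$ as $w\downarrow0$, with $c_F,\rho>0$. Put
\[
\alpha:=\rho/(1+\rho),\qquad\chi:=2(1-\theta/2)^\alpha-1\in(0,1).
\]

\begin{lemma}\label{lem:exp}
We have $\La^*_{\s_s}/\log s\to\alpha$ in probability and $\Theta_2=s^{-\chi+o(1)}$. Moreover,~\eqref{lt} and~\eqref{gap} hold.
\end{lemma}
\begin{proof}
Since $-\log F_h(t)\sim c_F(t/\mu_a)^{-\rho}$, de Bruijn's theorem~\cite[Theorem 4.12.9]{bgt} gives $-\log\E[e^{-\s h(W)}]\sim c\s^\alpha$ for some $c>0$. The event $\{\s h(W)<1\}$ is negligible in this expectation, because $\rho>\alpha$. Also, $e^{-\la}\one\{\la\ge1\}/k!\le\pi_k(\la)\le C_\delta e^{-(1-\delta)\la}$ for every $\delta>0$. Hence, $\log s\sim c\s_s^\alpha$ and
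\[
\log\E[e^{-t\La^*_\s}]=c\s^\alpha\big(1-(1+t)^\alpha+o(1)\big)\qquad\text{for each }t>-1.
\]
The Chernoff bound with small $|t|$ shows that $\La^*_\s/(c\s^\alpha)\to\alpha$ in probability. This gives the first claim and~\eqref{lt}. Finally, $\log\Theta_n/\log s\to1-n^{1-\alpha}\tau_n^\alpha$, which vanishes for $n=1$ and is strictly decreasing in $n$.
\end{proof}

\begin{cor}\label{cor:exp}
Let $a>0$. Then $\KR(\xi_s,\zeta)\to0$ if and only if~\eqref{rt} holds, and in that case $\KR(\xi_s,\zeta)\asymp V_s=s^{o(1)}(s^{-\chi}+B_s)$. If $1-F(w)\asymp w^{-\beta}$ at infinity, then
\begin{align*}
\KR(\xi_s,\zeta)&\asymp s^{1-\beta/a}(\log s)^{\beta/a}&&\text{if }1<\beta/a<1+\chi,\\
\KR(\xi_s,\zeta)&\sim\tfrac12(1+e^{-1})V_s=s^{-\chi+o(1)}&&\text{if }\beta/a>1+\chi.
\end{align*}
\end{cor}

Thus the first term in~\eqref{upper} is sharp, including its logarithms. Since $\chi\to1-\theta$ as $\rho\uparrow\infty$, no exponent larger than $1-\theta$ is valid in Theorem~\ref{thm:conv} for all left tails.

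\section{Proofs}\label{sec:proofs}

We dilate space by $s^{1/d}$ and drop the index $s$. The nodes $\bx=(x,w_x)$ then form a Poisson process with intensity measure $\d\bx=\d x\,F(\d w_x)$, and the window is a cube $Q$ of volume $s$. When a test function is applied to a set of nodes, we forget the weights and undo the dilation. All estimates are for large $s$. Positive constants $c,C$ may depend on $d,k,a,\vp,F$ and on their subscripts. We use the multivariate Mecke formula and the marking theorem~\cite{lp}, with edges encoded by independent marks as in~\cite{penrose}.

Let $p_{xy}$ be the probability that $\bx$ and $\by$ are joined, let $\la_x:=\s h(w_x)$, and put
\[
m_{xy}:=\int p_{xu}p_{yu}\,\d\bu,\qquad m_{xyz}:=\int p_{xu}p_{yu}p_{zu}\,\d\bu,\qquad b_{xy}:=p_{xy}+m_{xy}.
\]
For measurable $f\ge0$, polar coordinates give
\begin{equation}\label{polar}
\int_{\R^d}f(p_{xu})\,\d u=\s\kappa(w_x,w_u)\int_0^\infty f(\vp(r))\,\d r.
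\end{equation}
In particular, $m_{xy}\le\min\{\la_x,\la_y,\theta(\la_x+\la_y)/2\}$. We write $\la_-\le\la_+$ for the two numbers $\la_x,\la_y$ in increasing order. Let $q(\la):=(1+\la)^ke^{-\la}$, which bounds $\P(\Po(\la)\le k)$, and abbreviate $q_x:=q(\la_x)$ and $\pi_x:=\pi_k(\la_x)$.

Insert two nodes $\bx,\by$. Let $P^{(j)}_{xy}$ be the probability that each has exactly $j$ neighbors among the Poisson nodes. Then both have degree $k$ with probability
\[
\gamma_{xy}:=(1-p_{xy})P^{(k)}_{xy}+p_{xy}P^{(k-1)}_{xy}.
\]
Call $\bx$ \emph{light} if $\la_x\le\ell:=6\log s$. Unless a domain is shown, integrals over $\bx,\by,\bz$ extend over light nodes located in $Q$, and we often omit the differentials. Integrals over $\bu$ extend over all nodes. Put
\[
\langle f\rangle:=\int f(\la_x)\,\d\bx=s\E[f(\La);\La\le\ell],\qquad G_\pm:=\iint(\gamma_{xy}-\pi_x\pi_y)_\pm,\qquad\Delta:=B+G_+.
\]

We now set up a coupling in two stages, the first of which is that of~\cite{penrose}. Given $\bx$, let $\cR,\cN,\cN'$ be independent Poisson processes with intensities $(1-p_{xu})\d\bu$, $p_{xu}\d\bu$ and $p_{xu}\d\bu$. Join their nodes independently according to $p$, and join $\bx$ exactly to $\cN'$. The graph $\cG$ induced on $\cR\cup\cN$ is a copy of the model. The graph $\cG'$ induced on $\cR\cup\cN'\cup\{\bx\}$ is a copy of the model with $\bx$ inserted. Let $\eta$ and $\eta'$ be their sets of degree-$k$ nodes in $Q$, not counting $\bx$. Define
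\[
\E^*[X]:=\int_{Q\times(0,\infty)}\E\big[X\one\{|\cN'|=k\}\big]\,\d\bx,\qquad
\Q[X]:=\E^*\sum_{\by\in\eta\triangle\eta'}X(\by).
\]
By~\eqref{scg}, $\E^*$ is the expectation under a probability measure $\P^*$. Under $\P^*$, the set $\eta$ is a copy of $\xi$ independent of $\bx$, and $\eta'$ is a reduced Palm version of $\xi$.

For the second stage, use the Mecke formula to regard $\by$ as a node inserted into $\cR$, $\cN$ or $\cN'$. Let $\cR_0$ consist of the nodes of $\cR\setminus\{\by\}$ that are not adjacent to $\by$. The event $\{|\cN'|=k,\ \by\in\eta\triangle\eta'\}$ does not involve these nodes. So, under $\Q$, given $\bx$, $\by$ and their neighbors, $\cR_0$ is a Poisson process with intensity $(1-p_{xu})(1-p_{yu})\d\bu$ and independent edges. Add an independent Poisson process $\cN''$, with independent edges, so that $\cR_0\cup\cN''$ has intensity $\d\bu$. Let $\eta''$ be the set of degree-$k$ nodes in $Q$ of the graph induced on $\cR_0\cup\cN''$. Under $\Q$, it is a copy of $\xi$ that is independent of $(\bx,\by,\one\{\by\in\eta'\})$.

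Let $J$ count the nodes $\bz\ne\by$ that lie in some but not all of $\eta,\eta',\eta''$. The two error terms are
\[
U:=\Q[1]=\E^*|\eta\triangle\eta'|\qquad\text{and}\qquad R:=\Q[J].
\]
Write $\nabla_xH(\omega):=H(\omega+\delta_x)-H(\omega)$. The proofs rest on three statements.

\begin{prop}[Reduction to the coupling]\label{pr:red}
For all integers $K\ge1$ and all $H\in{\rm LIP}$,
\begin{enumerate}
\item[(a)] $\KR(\xi,\zeta)\le U$,
\item[(b)] $3K^2\,\TV(D,\Po(1))\ge|V|-(4U+2R)/K$,
\item[(c)] $\big|\E H(\xi)-\E H(\zeta)-\frac12\int_{[0,1]^{2d}}(g(x,y)-1)\,\E[\nabla_x\nabla_yH(\zeta)]\,\d x\,\d y\big|\le2R+2U^2$.
\end{enumerate}
\end{prop}

\begin{prop}[Pairs]\label{pr:pair}
Under the assumptions of the first part of Theorem~\ref{thm:order}, we have $U\le C\Delta$ and $\Delta\asymp|V|+B=s^{o(1)}(\Theta_2+B)$. If also $a>0$ and~\eqref{lt} holds, then $V\ge c\Delta$.
\end{prop}

\begin{prop}[Triples]\label{pr:tri}
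Under the assumptions of the first part of Theorem~\ref{thm:order}, we have $R\le C\Delta$. Under those of Theorem~\ref{thm:const}, we have $R=o(\Delta)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The upper bounds follow from $\KR\le U\le C\Delta$. Whenever $|V|\ge c\Delta$, Proposition~\ref{pr:red}(b) with a large constant $K$ gives $\TV(D,\Po(1))\ge c'\Delta$. This applies in the second part of the theorem, and in the first part if $|V|\ge B$. If $|V|<B$, then $\Delta\asymp B$ and the first part is immediate.
\end{proof}

\subsection{Supporting results}

Let $\hat q(\la):=q(\la)(1\wedge\la)^{1/3}$ and $\phi(u):=\vp(\nu_d|u|^d)$. The latter is an even probability density on $\R^d$ with $\int\phi^2=\theta$.

\begin{lemma}\label{lem:basic}
There is $\bar w=\bar w_s\to0$ such that the following holds uniformly over light nodes.
\begin{enumerate}
\item[(a)] We have $w_x\le\bar w$, $\s w_x\sim\la_x/\mu_a$, and $\s\kappa(w_x,w)\le C\la_x(1\vee w)^a$ for all $w>0$.
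\item[(b)] $\langle\hat q\rangle\le C$.
\item[(c)] $\int_{\R^d}p_{xy}\,\d y\le C\bar w^a\la_-$, and
\[
\frac1s\int_Qb_{xy}\,\d y\le C\la_-\,\psi\Big(\frac s{1\vee\la_+}\Big)\le CB\big(\sqrt{\la_x}+\la_x\big)\big(\sqrt{\la_y}+\la_y\big).
\]
\item[(d)] Under~\eqref{rt}, the set $\{y\colon m_{xy}>\delta\}$ has volume at most $C_\delta e^{\delta(\la_x+\la_y)}$ for every $\delta>0$. In particular, $\{y\colon m_{xy}>1\}$ has volume at most $s^{o(1)}$.
\item[(e)] For every $\delta>0$ there is $\e\in(0,1)$ such that $|w_y/w_x-1|\le\e$ implies
\[
m_{xy}\ge(\theta-\delta)\,\s w_x\,\E\big[W^a;\ W\ge\bar w,\ \e\s w_xW^a\ge|x-y|^d\big].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For every $\e>0$, the variable $h(W)$ charges a compact subinterval of $(0,\e]$. So $1/s=L(\s)\ge c_\e e^{-\e\s}$, whence $\ell/\s\to0$ and light weights tend to zero uniformly. The rest follows from $h(w)\sim\mu_aw$ and $\kappa(w_x,w)\le w_x(1\vee w)^a$.

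(b) On $[1,\infty)$ we have $q\le C\pi_k$, and $\langle\pi_k\rangle\le1$. For $j\ge0$, the inequality $sL(2^j\s)\le1$ gives $s\P(2^{-j-1}<\La\le2^{-j})\le C$. Multiply by $2^{-j/3}$ and sum.

(c) The first claim follows from~\eqref{polar} and (a). Let $A\subset\R^d$ have finite positive volume. For fixed $w_u$, the integral of $p_{xu}p_{yu}$ over $y\in A$ and $u\in\R^d$ is at most $\min\{|A|k_x,|A|k_y,k_xk_y\}$, where $k_x:=\s\kappa(w_x,w_u)$. By (a), therefore,
\begin{equation}\label{avg}
\frac1{|A|}\int_Am_{xy}\,\d y\le C\la_-\,\psi(|A|/\la_+).
\end{equation}
Take $A=Q$ and use $1/s\le\psi(s/t)\le tB$ for $t\ge1$.

(d) Let $A$ be a subset of $\{y\colon m_{xy}>\delta\}$ of finite positive volume and put $t:=|A|/\la_+$. By~\eqref{avg} and~\eqref{rt}, either $t\le C_\delta$ or $\delta\le\la_-\delta^2/\log t$. Hence, $|A|\le C_\delta\la_+e^{\delta\la_-}$.

(e) For $w_u\ge\bar w$, we have $p_{xu}=\phi((u-x)/r)$ with $r^d=\s w_xw_u^a$, and similarly for $\by$. Translations and dilations act continuously on $L^2(\R^d)$. So, for small $\e$, we have $\int p_{xu}p_{yu}\,\d u\ge(\theta-\delta)r^d$ whenever $|w_y/w_x-1|\le\e$ and $|x-y|^d\le\e r^d$. Now integrate over $w_u$.
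\end{proof}

Put $S:=\iint q_xq_yb_{xy}$. By (b), $\langle q\sqrt\la\rangle^2\le C\ell$ and $\langle q\la\rangle\le C\ell$. Hence, (c) gives
\begin{equation}\label{hub}
S+\sup_{\bx\text{ light}}\int q_yb_{xy}\,\d\by\le C\ell\,\psi(s/\ell)\le C\ell^2B.
\end{equation}
Call a pair \emph{close} if $m_{xy}>1$, which forces $\la_x,\la_y>1$. Under~\eqref{rt}, part (d) and $m_{xy}\le\theta(\la_x+\la_y)/2$ give
\begin{equation}\label{close}
\iint_{\rm close}q_xq_ye^{m_{xy}}\le s^{o(1)}\Theta_2.
\end{equation}

Nodes that are not light contribute $O(s^{-2})$ to $U$, $R$, $V$ and $\|g-1\|_1$. Indeed, these quantities involve at most three nodes in $Q$, and a node that is not light has degree at most $k$ in one of the three graphs with probability at most $3q(\ell)=s^{-6+o(1)}$. Note that $s^{-2}=o(B)$.

\begin{lemma}\label{lem:dens}
The density $U_{xy}$ of $(\bx,\by)$ under $\Q$ satisfies
\begin{equation}\label{two}
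|\gamma_{xy}-\pi_x\pi_y|\le U_{xy}\le\min\big\{\gamma_{xy}+\pi_x\pi_y,\ 2q_xq_ye^{m_{xy}}b_{xy}\big\}.
\end{equation}
Moreover,
\begin{equation}\label{three}
R\le C\iiint q_xq_yq_z\,E_{xyz}\big(b_{xy}b_{xz}+b_{xy}b_{yz}+b_{xz}b_{yz}+m_{xyz}\big)+O(s^{-2}),
\end{equation}
where $\log E_{xyz}:=\min\{m_{xy}+m_{xz}+m_{yz},\ (1-\tau_3/3)(\la_x+\la_y+\la_z)\}$.
\end{lemma}
\begin{proof}
Under $\P^*$, the pairs $(\bx,\by)$ with $\by\in\eta'$ have intensity $\gamma_{xy}$, and those with $\by\in\eta$ have intensity $\pi_x\pi_y$. This proves~\eqref{two} except for its last bound.

Consider three counts: $|\cN'|$, the number of neighbors of $\by$ in $\cR$, and the number of neighbors of $\bz$ in $\cR_0$. Under $\Q$, the first two are at most $k$, and so is the third if $\bz$ is counted by $J$. This remains true if we count only Poisson nodes and ignore nodes inserted by the Mecke formula. The counts are then independent Poisson variables with means $\la_x$, $\la_y-m_{xy}$ and $\int(1-p_{xu})(1-p_{yu})p_{zu}\,\d\bu\le\la_z$. These means add up to
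\[
\int\big(1-(1-p_{xu})(1-p_{yu})(1-p_{zu})\big)\,\d\bu.
\]
By Bonferroni's inequality, this is at least $\la_x+\la_y+\la_z-m_{xy}-m_{xz}-m_{yz}$. By $t_1t_2t_3\le(t_1^3+t_2^3+t_3^3)/3$ and~\eqref{polar}, it is also at least $\tau_3(\la_x+\la_y+\la_z)/3$. So the first two counts are at most $k$ with probability at most $q_xq_ye^{m_{xy}}$, and all three with probability at most $q_xq_yq_zE_{xyz}$.

Let $\cC$ be the set of neighbors of $\by$ in $\cN\cup\cN'$, which has intensity $2p_{xu}p_{yu}\d\bu$. If $\by\in\eta\triangle\eta'$, then $\by\in\cN\cup\cN'$ or $\cC\ne\varnothing$. Bounding $\one\{\cC\ne\varnothing\}$ by $|\cC|$, the Mecke formula yields the factor $2p_{xy}+2m_{xy}$. This proves~\eqref{two}.

Let $\cB$ consist of all nodes outside $\cR_0\cup\{\bx,\by\}$. Its intensity is at most $3(p_{xu}+p_{yu})\d\bu$. If $\bz$ is counted by $J$, then it lies in $\cB$ or has a neighbor in $\cB$, since otherwise it has the same neighbors in all three graphs. Apply the Mecke formula to $\by$, $\bz$ and, where needed, to a node of $\cC$ and a neighbor of $\bz$ in $\cB$. If these nodes are distinct, we obtain a factor of at most $Cb_{xy}(b_{xz}+b_{yz})$. If the node of $\cC$ is $\bz$ itself, no neighbor is needed and the factor is at most $2p_{xz}p_{yz}$. If it equals the neighbor of $\bz$, the factor is at most $Cm_{xyz}$. This proves~\eqref{three}.
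\end{proof}

On close pairs, $\gamma_{xy}+\pi_x\pi_y\le(\gamma_{xy}-\pi_x\pi_y)_++2q_xq_ym_{xy}$. Hence,~\eqref{two} implies
\begin{equation}\label{Ubound}
U\le CS+\iint_{\rm close}(\gamma_{xy}-\pi_x\pi_y)_++O(s^{-2}).
\end{equation}

\subsection{Proofs of Proposition~\ref{pr:red} and Theorem~\ref{thm:conv}}

\begin{proof}[Proof of Proposition~\ref{pr:red}]
For $f(x,\omega)$ growing at most linearly in $|\omega|$, the Mecke formula gives
\[
\cA(f):=\E\Big[\sum_{x\in\xi}f(x,\xi-\delta_x)-\int_{[0,1]^d}f(x,\xi)\,\d x\Big]=\E^*[f(x,\eta')-f(x,\eta)].
\]
Let $\omega_t$ arise from $\omega$ by keeping each point with probability $t$ and adding an independent Poisson process of intensity $1-t$. Differentiating $\E H(\xi_t)$ in $t$ gives the usual Stein identity~\cite{dst,bsy},
\[
\E H(\xi)-\E H(\zeta)=\cA(f),\qquad f(x,\omega):=\int_0^1\E[\nabla_xH(\omega_t)]\,\d t.
\]
Here $\nabla_yf(x,\omega)=\int_0^1t\,\E[\nabla_x\nabla_yH(\omega_t)]\,\d t$. Thus $|\nabla_yf|\le1$, which proves (a), and $\E[\nabla_yf(x,\zeta)]=\frac12\E[\nabla_x\nabla_yH(\zeta)]$.

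For (c), write $\cA(f)=\Q[(f(x,\eta')-f(x,\eta))/|\eta\triangle\eta'|]$. On $\{J=0\}$, the integrand equals $\pm\nabla_yf(x,\eta'')$, with the plus sign if $\by\in\eta'$. Both expressions are bounded by one, so replacing the first by the second costs at most $2R$. By the independence of $\eta''$, the result is $\iint(g-1)\E[\nabla_yf(x,\xi)]\,\d x\,\d y$. Replacing $\xi$ by $\zeta$ costs at most $2\|g-1\|_1\TV(\xi,\zeta)\le2U^2$.

For (b), take the functions $f_0(n):=n$ and $f_1(n):=\min\{n,(2K-n)_+\}$ of the number of points. Then $\cA(f_0)=V$. The difference $f_0-f_1$ is 2-Lipschitz and vanishes for $n\le K$, so
\[
|V-\cA(f_1)|\le2\,\Q(|\eta\cup\eta'|>K)\le\frac2K\,\Q\big[1+|\eta''|+J\big]=\frac{4U+2R}K.
\]
Finally, $\cA(f_1)$ is the mean of $nf_1(n-1)-f_1(n)$ at $n=D$. This function takes values in $[-K,K(K+1)]$ and has mean zero under $\Po(1)$. Hence, $|\cA(f_1)|\le3K^2\TV(D,\Po(1))$.
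\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By~\eqref{two}, $U\le2eS+2(1+\ell)\iint_{\rm close}q_xq_ye^{m_{xy}}+O(s^{-2})$. Together with~\eqref{hub} and~\eqref{close}, this proves~\eqref{upper}, and thus convergence if $\theta<1$.

To include $\theta=1$, it suffices by~\eqref{Ubound} to show that $\iint_{\rm close}\gamma_{xy}\to0$. Let $n_{xy}:=\la_x+\la_y-2m_{xy}$. If $\bx$ and $\by$ have degree $k$, then at most $k$ Poisson nodes are adjacent to both, and at most $2k$ to exactly one. Therefore,
\[
\gamma_{xy}\le(1+m_{xy})^k(1+n_{xy})^{2k}e^{-m_{xy}-n_{xy}}\le C\sqrt{q_xq_y}\,e^{-n_{xy}/4}.
\]
Note that $n_{xy}\ge\int|p_{xu}-p_{yu}|\,\d\bu$. Suppose by symmetry that $\la_x=\la_+>1$. Restrict $w_u$ to a fixed compact subinterval of $(0,\infty)$ of positive mass, so that $r^d:=\s w_xw_u^a\asymp\la_+$. Since $\phi$ is even, for every $t\in\R^d$,
\[
\int(p_{xu}-p_{yu})\sin(t\cdot(u-y))\,\d u=r^d\sin(t\cdot(x-y))\int\phi(u)\cos(rt\cdot u)\,\d u.
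\]
Choose $t$ in the direction of $x-y$ with $|t|=\min\{c/r,1/|x-y|\}$, where $c$ is so small that the last integral is at least $1/2$. This gives $n_{xy}\ge c\min\{\la_+,|x-y|\}$. By Lemma~\ref{lem:basic}(d) with small $\delta$, the integral of $e^{-n_{xy}/4}$ over $\{y\colon m_{xy}>1\}$ is therefore bounded. By the Cauchy--Schwarz inequality,
\[
\iint_{\rm close}\gamma_{xy}\le Cs\,\E\big[\sqrt{q(\La)};1\le\La\le\ell\big]^2\le C\langle\hat q\rangle F(\bar w)\to0.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{pr:pair}}

We proceed in five steps. Put $M:=s^{-1}\langle\hat q\,e^{\theta\la/4}\rangle^2$.

\medskip\noindent{\bf Step 1: Pairs of similar weight.} We claim that
\begin{equation}\label{diag}
M\le C\Delta\qquad\text{and}\qquad\Theta_2\le s^{o(1)}\Delta.
\end{equation}
Fix $\delta\in(0,\theta/4]$, and let $\bx,\by$ be light with $x\in Q$ and $\la_x,\la_y\in[n,n+1)$. By Lemma~\ref{lem:basic}(a) and (e), there are $\e>0$ and $n_0$, depending on $\delta$, such that $m_{xy}\ge(\theta-\delta/2)n$ if $n\ge n_0$ and $|x-y|^d\le\e n$. These points $y\in Q$ fill a volume of at least $c\e n$.

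For $0\le j\le k\le m_{xy}$, the event that there are $j$ common neighbors and no other neighbors shows that $P^{(j)}_{xy}\ge e^{m_{xy}-\la_x-\la_y}$. If $k\ge1$, this also bounds $\gamma_{xy}$ from below. If $k=0$, we lose the factor $1-p_{xy}$. But by~\eqref{polar}, the set $\{y\colon p_{xy}>1-t\}$ has volume at most $C\bar w^an\,|\{\vp>1-t\}|$. Since $a>0$ or $\vp<1$ a.e., this is at most $c\e n/2$ for some fixed $t>0$. Also, $\pi_x\pi_y\le(n+1)^{2k}e^{-2n}$. After increasing $n_0$, we conclude that $\gamma_{xy}-\pi_x\pi_y\ge e^{-(\tau_2+\delta)n}$ for all $y$ in a subset of $Q$ of volume at least one. Hence,
\[
G_+\ge s\sum_{n\ge n_0}F_n^2\,e^{-(\tau_2+\delta)n},\qquad F_n:=\P(n\le\La<n+1,\ \La\le\ell).
\]
By the Cauchy--Schwarz inequality,
\[
s\Big(\sum_{n\ge n_0}F_n(n+2)^ke^{-(1-\theta/4)n}\Big)^2\le CG_+,\qquad
s\Big(\sum_{n\ge n_0}F_ne^{-\tau_2n/2}\Big)^2\le(\ell+1)e^{\delta\ell}G_+.
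\]
The range $\La<n_0$ contributes at most $C_\delta/s$ to $M$ and $\Theta_2$, by Lemma~\ref{lem:basic}(b). The range $\La>\ell$ contributes $O(s^{-5})$ to $\Theta_2$. Since $\delta$ can be arbitrarily small,~\eqref{diag} follows.

We record two consequences. First, by Lemma~\ref{lem:basic}(c) and $m_{xy}\le\la_-$,
\begin{equation}\label{edge}
\iint q_xq_yp_{xy}(1+m_{xy})\le C\bar w^aM\le C\bar w^a\Delta.
\end{equation}
Second, if $m_{xy}>\delta$, then $\la_->\delta$ and so $q_xq_ym_{xy}\le C_\delta\hat q(\la_x)\hat q(\la_y)e^{\theta(\la_x+\la_y)/16}$. Hence, for $0<\delta\le\theta/8$ and $K\ge0$, Lemma~\ref{lem:basic}(d) gives
\begin{equation}\label{overlap}
\iint q_xq_ym_{xy}\one\{m_{xy}>\delta,\ \la_+>K\}\le C_\delta e^{-\theta K/16}\Delta.
\end{equation}

\medskip\noindent{\bf Step 2: The bound $S\le C\Delta$.} The event that $\bx$ and $\by$ are not adjacent and have no common neighbor gives
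\begin{equation}\label{nocommon}
\gamma_{xy}\ge\pi_x\pi_y(1-p_{xy})\,e^{m_{xy}}(1-m_{xy}/\la_x)^k(1-m_{xy}/\la_y)^k.
\end{equation}
If $\la_-\ge K_0:=8k+2$ and $m_{xy}\le1$, the right-hand side is at least $\pi_x\pi_y(1-p_{xy})(1+m_{xy}/2)$. For such pairs, therefore,
\[
q_xq_ym_{xy}\le C(\gamma_{xy}-\pi_x\pi_y)_++Cq_xq_yp_{xy}.
\]
Consider the seminorm given by
\[
\|f\|^2:=\iint f(\la_x)f(\la_y)m_{xy}=\int\Big(\int f(\la_x)p_{xu}\,\d\bx\Big)^2\d\bu.
\]
The preceding inequality,~\eqref{edge} and~\eqref{overlap} give $\|q\one_{[K_0,\infty)}\|^2\le C\Delta$. By Lemma~\ref{lem:basic}(b) and (c), $\|q\one_{(0,K_0)}\|^2\le CB$. Hence, $\|q\|^2\le C\Delta$. Now~\eqref{edge} gives $S\le C\Delta$, and~\eqref{Ubound} gives $U\le C\Delta$.

\medskip\noindent{\bf Step 3: Negative correlations.} By~\eqref{nocommon} and $k\pi_k(\la)/\la=\pi_{k-1}(\la)$,
\[
G_-\le\iint\pi_x\pi_y\Big(p_{xy}+\frac{km_{xy}}{\la_x}+\frac{km_{xy}}{\la_y}\Big)\le C\bar w^as^{-1}\langle\la\pi_k\rangle+2\|\pi_{k-1}\|\,\|q\|.
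\]
Here $\langle\la\pi_k\rangle\le C\sqrt{sM}$. Since $(\sqrt\la+\la)\pi_{k-1}\le2\hat q$, Lemma~\ref{lem:basic} gives $\|\pi_{k-1}\|^2\le CB$. Thus
\begin{equation}\label{neg}
G_-\le C\big(\bar w^a+\one\{k\ge1\}\big)\sqrt{B\Delta}.
\end{equation}
As $V=G_+-G_-+O(s^{-2})$, we obtain
\begin{equation}\label{Vlow}
|V|\le C\Delta\qquad\text{and}\qquad V\ge\Delta/2-CB.
\end{equation}
So $\Delta\asymp|V|+B$. Also, $G_+\le U\le s^{o(1)}(\Theta_2+B)$ by~\eqref{hub}--\eqref{two}. Together with~\eqref{diag}, this proves the first part of the proposition.

For the second part, let $a>0$ and put $V_1:=\|\pi_k'\|^2$. By~\eqref{Vlow}, it suffices to show that $V\ge V_1-o(\Delta)$ and $V_1\ge cB$.

\medskip\noindent{\bf Step 4: The bound $V\ge V_1-o(\Delta)$.} The numbers of Poisson neighbors of $\bx$ and $\by$ have the joint generating function $\exp(\la_x(t-1)+\la_y(t'-1)+m_{xy}(t-1)(t'-1))$. Expanding in $m_{xy}$ gives the classical Charlier expansion
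\[
P^{(k)}_{xy}=\sum_{n\ge0}\frac{m_{xy}^n}{n!}\,\pi_k^{(n)}(\la_x)\,\pi_k^{(n)}(\la_y),
\]
where the derivatives satisfy $|\pi_k^{(n)}|\le2^nq$. Let $r_{xy}$ be the sum over $n\ge2$. Then
\begin{equation}\label{chaos}
V-V_1\ge\iint\big(r_{xy}-p_{xy}P^{(k)}_{xy}\big)-O(s^{-2}).
\end{equation}
For bounded $f$, the integral $\iint f(\la_x)f(\la_y)m_{xy}^n$ equals the integral of $(\int f(\la_x)p_{xu_1}\cdots p_{xu_n}\d\bx)^2$ over $\bu_1,\dots,\bu_n$. Hence, $\iint r_{xy}\one\{\la_+\le K\}\ge0$ for every $K$. Since $P^{(k)}_{xy}\le q_xq_ye^{m_{xy}}$, the pairs with $\la_+\le K$ contribute at least $-Ce^K\bar w^a\Delta$ to~\eqref{chaos}, by~\eqref{edge}.

For the other pairs, we use
\[
r_{xy}-p_{xy}P^{(k)}_{xy}\ge(1-p_{xy})r_{xy}-4q_xq_yp_{xy}(1+m_{xy}).
\]
If $m_{xy}\le\delta\le\theta/8$, then $|r_{xy}|\le C\delta q_xq_ym_{xy}$. If $m_{xy}>\delta$, then $P^{(k)}_{xy}\ge0$ gives $r_{xy}\ge-C_\delta q_xq_ym_{xy}$. By Step 2,~\eqref{edge} and~\eqref{overlap}, altogether
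\[
V-V_1\ge-\big(Ce^K\bar w^a+C\delta+C_\delta e^{-\theta K/16}+o(1)\big)\Delta.
\]
Divide by $\Delta$ and let first $s\uparrow\infty$, then $K\uparrow\infty$, and finally $\delta\downarrow0$.

\medskip\noindent{\bf Step 5: The bound $V_1\ge cB$.} This step uses neither~\eqref{rt} nor any assumption on the profile. Write $\La^*:=\La^*_{\s_s}$ and $T(K):=\E[\La^*-k;\La^*\le K]$. We first show that, for fixed $c_0>0$ and every $K$ with $T(K)\ge c_0$,
\begin{equation}\label{first}
V_1\ge c\,T(K)^2K^{-1}\psi(s/K).
\end{equation}
Such a $K$ exceeds $k$. Fix a small $\delta>0$. For $w_u=w\ge\bar w$, let $A_w$ be the set of points within distance $(C_\delta Kw^a)^{1/d}$ of $Q$. By Lemma~\ref{lem:basic}(a), we can choose $C_\delta$ so that, for all light $\bx$ in $Q$ with $\la_x\le K$, the ratio of $\int_{A_w}p_{xu}\,\d u$ to $\la_xw^a/\mu_a$ lies in $[1-\delta,1+\delta]$. Now $-\la\pi_k'(\la)=(\la-k)\pi_k(\la)$ is positive for $\la>K$, and $\E[|\La^*-k|;\La^*\le K]\le T(K)+2k$. Therefore, if $\delta$ is small in terms of $c_0$ and $k$,
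\[
-\int_{A_w}\int\pi_k'(\la_x)p_{xu}\,\d\bx\,\d u\ge\frac{w^a}{\mu_a}\big(T(K)-\delta(T(K)+2k)-o(1)\big)\ge\frac{w^aT(K)}{2\mu_a}.
\]
Since $|A_w|\le C(s+Kw^a)$, the Cauchy--Schwarz inequality on $A_w$ yields
\[
V_1\ge c\,T(K)^2\,\E\Big[\frac{W^{2a}}{s+KW^a};\ W\ge\bar w\Big].
\]
This implies~\eqref{first}, because $\E[W^{2a}/(t+W^a);W\ge\bar w]\ge c\psi(t)$ uniformly in $t>0$.

It remains to show that $T^*:=\sup_{K>0}T(K)_+/\sqrt K$ is bounded away from zero. Indeed, if $T(K)\ge c_1\sqrt K$, then $T(K)\le K$ forces $K\ge c_1^2$ and $T(K)\ge c_1^2$, so that~\eqref{first} gives $V_1\ge cB$.

Condition~\eqref{lt}, applied at $(1+t)\s_s$, says that $(1+t)\E[\La^*e^{-t\La^*}]\ge(k+2c)\E[e^{-t\La^*}]$ for all $t\ge0$. For a small fixed $t>0$, it follows that
\[
c\,\E[e^{-t\La^*}]\le\E[(\La^*-k)e^{-t\La^*}]=\int_0^\infty te^{-tK}T(K)\,\d K\le T^*/\sqrt t.
\]
If $T^*\le1$, then $\P(K/2<\La^*\le K)\le2(k+\sqrt K)/K$ for all $K$. Summing over dyadic $K$ gives $\P(\La^*\le C)\ge1/2$. So the left-hand side is bounded away from zero, and hence so is $T^*$.\qed

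\subsection{Proof of Proposition~\ref{pr:tri}}

The integrand in~\eqref{three} is symmetric. We split the integral according to the number of close pairs.

\medskip\noindent{\bf At least two close pairs.} Then $\la_x,\la_y,\la_z>1$, and the integrand is at most $s^{o(1)}e^{-\tau_3(\la_x+\la_y+\la_z)/3}$. One node is close to both others. Given its position, each of the others ranges over a volume of at most $s^{o(1)}$, by Lemma~\ref{lem:basic}(d). The contribution is thus at most $s^{o(1)}\Theta_3$, which is $o(\Delta)$ by~\eqref{gap} and~\eqref{diag}.

\medskip\noindent{\bf One close pair.} If this pair is $\bx,\by$, the integrand is at most $C\ell\,q_xq_ye^{m_{xy}}q_z(b_{xz}+b_{yz})$. By~\eqref{hub},~\eqref{close} and~\eqref{gap}, the contribution is at most $s^{o(1)}\Theta_2B=o(\Delta)$.

\medskip\noindent{\bf No close pair.} Now $E_{xyz}\le e^3$. By~\eqref{hub} and~\eqref{rt}, the three products contribute at most $CS\ell\psi(s/\ell)=o(\Delta)$. For the term $m_{xyz}$, assume $\la_x\le\la_y\le\la_z$ and use $m_{xyz}\le m_{xy}$. The range $\la_z\ge1$ contributes at most $CS$, by Lemma~\ref{lem:basic}(b). If $\la_z<1$, the average of $m_{xy}$ over $y\in Q$ is at most $CB\la_x\le CB(\la_x\la_y\la_z)^{1/3}$, so this range contributes at most $CB\langle\hat q\rangle^3$.

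\medskip
Thus $R\le C(S+B)+o(\Delta)\le C\Delta$. In case (ii) of Theorem~\ref{thm:const}, we have $S+B\le C\ell^2B=o(\Delta)$ by~\eqref{diag}. In case (i), we improve the last estimate. By Lemma~\ref{lem:basic}(a) and dominated convergence, the average of $m_{xyz}$ over $y,z\in Q$ is at most
\[
Cs^{-1}\la_x\la_y\,\E\big[Y^2\min\{1,\ell Y/s\}\big]=o(1)\,s^{-1}\la_x\la_y.
\]
For $\la_x\le\la_y\le\la_z$, we have $q_xq_yq_z\la_x\la_y\le\hat q(\la_x)\hat q(\la_y)\hat q(\la_z)(1+\la_x)(1+\la_y)$. Hence, the term $m_{xyz}$ contributes $o(M)=o(\Delta)$.\qed

\subsection{Proof of Theorem~\ref{thm:const}}

In both cases, $\Delta\le C(|V|+1/s)$ and $\Delta\to0$. The error in Proposition~\ref{pr:red}(c) is $o(\Delta)$, so it remains to maximize the integral there over $H$.

\medskip\noindent{\bf Step 1: Correlations are local.} Fix $\e>0$ and call a pair \emph{far} if $|x-y|>\e s^{1/d}$. We claim that $\iint_{\rm far}U_{xy}=o(\Delta)$. Put $Z:=\int_{c_\e s/(\ell Y)}^\infty\vp$, which is bounded by one and tends to zero almost surely. For suitable $c_\e$ and $w_u=W$, Lemma~\ref{lem:basic}(a) gives
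\[
\int p_{xu}\one\{|u-x|>\e s^{1/d}/2\}\,\d u\le C\la_xYZ.
\]
Every $u$ is at least this far from one member of a far pair. Hence, $m_{xy}\le C\E[YZ](\la_x+\la_y)=o(1)(\la_x+\la_y)$ for far pairs. In case (ii),~\eqref{two} and~\eqref{hub} now give $\iint_{\rm far}U_{xy}\le s^{o(1)}B=o(\Delta)$. In case (i), the same observation gives
\[
\int b_{xy}\one\{|x-y|>\e s^{1/d}\}\,\d y\le C\la_x\la_y\E[Y^2Z]+o(1)\la_-=o(1)(\la_x\la_y+\la_-),
\]
so that $\iint_{\rm far}U_{xy}=o(M)$. This proves the claim, which then also holds for some $\e=\e_s\to0$.

Return to the unit cube, and let $A_\pm$ be the masses of the measures $(g-1)_\pm\one\{|x-y|\le\e_s\}\,\d x\,\d y$. By~\eqref{two}, $A_++A_-=\|g-1\|_1+o(\Delta)$ and $A_+-A_-=V+o(\Delta)$. The asserted expansion is therefore equivalent to
\begin{equation}\label{goal}
2\KR(\xi,\zeta)=\min\{A_+,A_-\}+(1+e^{-1})|A_+-A_-|+o(\Delta).
\end{equation}

\medskip\noindent{\bf Step 2: Upper bound.} By stationarity, $g$ depends only on $x-y$. So the marginal densities of the two measures are constant at distance more than $\e_s$ from the boundary and no larger elsewhere. After normalization, the marginals are thus within $o(1)$ of the uniform law in total variation. We can therefore find $X,X_+,X_-$, independent of $\zeta$, such that $X$ is uniform and the law of $(X,X_\pm)$ is within $o(1)$ of the corresponding normalized measure. If $A_\pm=0$, take $X_\pm$ uniform. Uniformly in $H\in{\rm LIP}$, Proposition~\ref{pr:red}(c) becomes
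\begin{gather*}
2\big(\E H(\xi)-\E H(\zeta)\big)=A_+I_+-A_-I_-+o(\Delta),\\
I_\pm:=\E\big[H(\zeta+\delta_X+\delta_{X_\pm})-2H(\zeta+\delta_X)+H(\zeta)\big].
\end{gather*}
Moving one point changes $H$ by at most one, so $|I_+-I_-|\le1$. Let $H_n$ be the mean of $H$ at $n$ independent uniform points. By deleting or resampling $X_\pm$, we see that, given $|\zeta|=n$, the first term in $I_\pm$ has mean at most
\[
1+\min\{H_{n+1},H_{n+2}\}\le1+H_{n+1}+\frac{H_{n+2}-H_{n+1}}{n+1}.
\]
The resulting sum telescopes:
\[
I_\pm\le1+e^{-1}\sum_{n\ge0}\Big(\frac{H_{n+2}-H_{n+1}}{(n+1)!}-\frac{H_{n+1}-H_n}{n!}\Big)=1-e^{-1}(H_1-H_0)\le1+e^{-1}.
\]
Applying this also to $-H$ gives $|I_\pm|\le1+e^{-1}$. The upper bound in~\eqref{goal} follows.

\medskip\noindent{\bf Step 3: Lower bound.} Suppose that $A_+\ge A_-$. Let $H$ indicate that the configuration is empty or contains two points $x,y$ with $|x-y|\le\e_s$ and $g(x,y)>1$. With probability $1-o(1)$, no point of $\zeta$ is within distance $\e_s$ of another point of $\zeta+\delta_x+\delta_y$. Hence, uniformly in $|x-y|\le\e_s$,
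\[
\E[\nabla_x\nabla_yH(\zeta)]=e^{-1}+\one\{g(x,y)>1\}+o(1).
\]
So $2(\E H(\xi)-\E H(\zeta))=A_++e^{-1}(A_+-A_-)+o(\Delta)$, which matches~\eqref{goal}. If $A_+<A_-$, use $g<1$ instead. Since $H$ is an indicator, the expansion also holds for $\TV(\xi,\zeta)$.

Finally, in the two special situations of the theorem, we have $G_-=o(\Delta)$ by~\eqref{neg}, and $V\ge c\Delta$ by~\eqref{Vlow} or Proposition~\ref{pr:pair}. Then $\|g-1\|_1\sim V$, which gives the second formula.\qed

\subsection{Proofs of Proposition~\ref{pr:lt} and the corollaries}\label{ss:rest}

By~\eqref{two} and Lemma~\ref{lem:basic}(c), we always have
\begin{equation}\label{crude}
U\le CB\,\big\langle(\sqrt\la+\la)\,q\,e^{\la/2}\big\rangle^2+O(s^{-2}).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:lt}]
Choose $t_n\uparrow\infty$ with $\E[\La^*_{t_n}]\to0$ and put $s:=1/L(3t_n)$. For $k=0$, the function $L$ is strictly decreasing, so $\s_s=3t_n$. Moreover, $sL(t_n)=1/\E[e^{-2\La^*_{t_n}}]\to1$. The bracket in~\eqref{crude} is at most $sL(t_n)\E[(3\La^*_{t_n})^{1/2}+3\La^*_{t_n}]$, which tends to zero.
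\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pol}]
By Lemma~\ref{lem:pol}, $\langle e^{-t\la}\rangle$ is bounded for each $t>0$. So~\eqref{crude} gives $U\le CB$. Since $\tau_3\ge1$, the integrand in~\eqref{three} is at most $Ce^{-(\la_x+\la_y+\la_z)/4}(b_{xy}+b_{xz})$, and Lemma~\ref{lem:basic}(c) gives $R\le CB$. Let $a>0$. In~\eqref{chaos}, we have $\iint r_{xy}\ge0$ and $\iint p_{xy}P^{(k)}_{xy}\le\iint p_{xy}q_xq_ye^{(\la_x+\la_y)/2}\le C\bar w^a/s$. So Step 5 of the proof of Proposition~\ref{pr:pair} gives $V\ge cB$. None of this uses~\eqref{rt}. Now apply Proposition~\ref{pr:red}(a) and (b), and note that $|V|\le U$. The three cases follow by computing $\psi(s)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Under~\eqref{rt}, Lemma~\ref{lem:exp} and the three theorems give all claims except the lower bound for $\beta/a<1+\chi$. For that bound, $V\ge V_1-o(\Delta)$ and $V\ge c\Delta$ give $V\ge V_1/2$. Since $T(\ell)\asymp\ell$ by Lemma~\ref{lem:exp}, inequality~\eqref{first} yields $V\ge c\ell\psi(s/\ell)\asymp s^{1-\beta/a}\ell^{\beta/a}$.

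Conversely, suppose that $D$ converges in law to $\Po(1)$. A node of $\eta\setminus\eta'$ lies in $\cN$ or has a neighbor in $\cN\cup\cN'$. The $k$ neighbors in $\cG$ of a node $\by\in\eta$ are independent with density $p_{yu}/\la_y$, and the $k$ nodes of $\cN'$ have density $p_{xu}/\la_x$. Hence, by Lemma~\ref{lem:basic}(c),
\[
\E^*|\eta\setminus\eta'|\le\iint\pi_x\pi_y\Big(p_{xy}+\frac{km_{xy}}{\la_y}+\frac{km_{xy}}{\la_x}\Big)+O(s^{-2})\le C\ell/s+C\psi(s/\ell)\to0.
\]
Since $\P^*(|\eta'|=n)=(n+1)\P(D=n+1)$, both $|\eta|$ and $|\eta'|$ converge in law to $\Po(1)$. As $\P^*(\eta\subseteq\eta')\to1$, this forces $\P^*(\eta=\eta')\to1$.

Take $\e$ from Lemma~\ref{lem:basic}(e) with $\delta=\theta/2$, and call $\bx$ \emph{typical} if $|\la_x/(\alpha\log s)-1|\le\e/4$. For two typical nodes in $Q$, we have $\s w_x\asymp\log s$ and $|x-y|^d\le Cs$, so that
\[
m_{xy}\ge c\log (s)\,\E[W^a;W^a>s].
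\]
If~\eqref{rt} fails, this is at least some $c_0>0$ along a sequence $s\uparrow\infty$. By Lemma~\ref{lem:exp} and the preceding paragraph, with $\P^*$-probability tending to $1-e^{-1}$, the node $\bx$ is typical and $\eta'$ contains a typical node $\by$. Given $\bx$ and $\cG'$, the number of neighbors of $\by$ in $\cN$ is Poisson with mean $m_{xy}\ge c_0$. For $\by$ to lie in $\eta$, this number must take one prescribed value, which has probability at most $\max\{e^{-c_0},e^{-1}\}<1$. This contradicts $\P^*(\eta=\eta')\to1$.
\end{proof}

\end{document}
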